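\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}

\title[A short proof of the Kelly--Postle conjecture]{A short proof of the Kelly--Postle conjecture for $K_r$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Dhawan, Methuku, Nguyen, and Seo recently proved a conjecture of Kelly and Postle by showing that every $K_r$-free graph has a random independent set containing each vertex $v$ with probability at least
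\[
  \frac{\kappa}{r}\,\frac{\log(d(v)+2)}{d(v)+1},
\]
where $\kappa>0$ is an absolute constant. We give a short, self-contained proof, with $\kappa=10^{-10}$. The hard step in their argument, as in OpenAI's proof of the Ajtai--Erd\H{o}s--Koml\'os--Szemer\'edi conjecture, is a weighted triangle bound, obtained by repeatedly splitting vertices along coupled random walks. We derive this bound from one entropy inequality for five random vertices, with no splitting, coupling, or iteration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS80} proved that a triangle-free graph with $n$ vertices and average degree $d\ge2$ has an independent set of size $\Omega(n\log d/d)$, and Shearer~\cite{She83} obtained the leading constant $1-o(1)$. Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi~\cite{AEKS81} conjectured the same order of magnitude for $K_r$-free graphs, for each fixed $r$. Shearer~\cite{She95} came within a factor of $\log\log d$. The conjecture was settled in 2026 by OpenAI~\cite{OAI26}, and Kang~\cite{Kan26} showed that the implied constant can be taken of order $1/r$.

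Kelly and Postle~\cite{KP24} asked for bounds of this kind that hold at each vertex separately.

\begin{definition}
Let $G$ be a graph and let $\phi\colon V(G)\to[0,1]$. A \emph{$\phi$-coloring} of $G$ is the law of a random independent set $I$ with $\Prob(v\in I)\ge\phi(v)$ for all $v\in V(G)$.
\end{definition}

They conjectured that in a $K_r$-free graph one can take $\phi(v)$ of order $\log d_G(v)/d_G(v)$, where $d_G(v)$ is the degree of $v$. Martinsson and Steiner~\cite{MS25} settled the triangle-free case. The general case is the main theorem of Davies, Dhawan, Methuku, Nguyen, and Seo~\cite[Theorem~1.5]{DDMNS26}. We give a much shorter proof of that theorem.

\begin{theorem}\label{thm:main}
Let $\kappa\defeq10^{-10}$, let $r\ge4$ be an integer, and let $G$ be a $K_r$-free graph. If $\phi\colon V(G)\to[0,1]$ satisfies
\[
  \phi(v)\le\frac{\kappa}{r}\,\frac{\log(d_G(v)+2)}{d_G(v)+1}\qquad(v\in V(G)),
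\]
then $G$ has a $\phi$-coloring.
\end{theorem}

Apart from calculus, the proof uses only the minimax theorem and the basic properties of Shannon entropy.

\subsection{Weighted independent sets}
As in~\cite{DDMNS26}, the theorem comes from a weighted statement. For $u\colon V(G)\to[0,\infty)$, let $\alpha_u(G)$ be the largest value of $\sum_{v\in I}u_v$ over independent sets $I$. For $s\colon V(G)\to(0,\infty)$, the \emph{weighted degree} of $v$ is $d_{G,s}(v)\defeq\sum_{y\in N(v)}s_y/s_v$.

\begin{theorem}\label{thm:weighted}
Let $r\ge4$ and let $G$ be $K_r$-free. For all vertex weights $u\ge0$ and $s>0$,
\[
  \alpha_u(G)\ge\frac{1}{10^9r}\sum_{v\in V(G)}u_v\,\frac{\log(d_{G,s}(v)+e)}{d_{G,s}(v)+e}.
\]
\end{theorem}

Up to the absolute constant this is~\cite[Theorem~1.7]{DDMNS26}, since $\log(d+e)/(d+e)$ is within a constant factor, for all $d\ge0$, of the function of Shearer used there. Taking $u\equiv s\equiv1$ recovers the Ajtai--Erd\H{o}s--Koml\'os--Szemer\'edi conjecture with a constant of order $1/r$.

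\subsection{Comparison with earlier proofs}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{DDMNS26}. Like that proof, ours follows OpenAI's plan~\cite{OAI26}: maximize a potential over vertex weights, bound the total weight of triangles at the maximizer, and induct by deleting a closed neighborhood.

Several ingredients are borrowed. The potential is a version of one used by Davies~\cite[Section~3.3]{Dav26}. From~\cite{OAI26} we take the identity in Lemma~\ref{lem:maximizer}, the idea of testing maximality by raising the weights on one set and erasing those on another, the deletion of edges with few common neighbors, and the random walk inside a neighborhood together with its entropy. The restriction to nested neighborhoods in Lemma~\ref{lem:heavy}, which gives the linear dependence on $r$, is due to Kang~\cite{Kan26}, whose work we know through~\cite{DDMNS26}; related recursions go back to~\cite{AEKS81}. The use of vertex parameters $\theta_v$, and the form of the triangle bound with these parameters, come from~\cite{DDMNS26}. Gluing conditionally independent copies of a small graph is a standard device in entropy arguments; see, for example,~\cite{KR11}.

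The new part is the proof of the triangle bound. In~\cite[Sections~3--5]{OAI26} and~\cite[Sections~8--9]{DDMNS26}, long walks are run from a fixed \emph{vertex}, and their entropy is bounded in terms of the largest neighborhood weight in the graph. That weight is then reduced by coupling the walks and splitting vertices, and the reduction is iterated while the lost triangles are tracked. We instead run two steps from a fixed \emph{edge}. A symmetry then bounds the entropy of these two steps in terms of itself, so no reduction is needed.

A smaller simplification is in the passage to local demands. The potential in~\cite{DDMNS26} is defined by an infimum involving Shearer's function, and requires separate analytic estimates and a limiting argument. Ours is explicit, with each $\theta_v$ fixed in advance.

\subsection{Notation}
Graphs are finite and simple, logarithms are natural, and $\log^+z\defeq\max\{0,\log z\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A \emph{vertex weight} is a real function $w$ on the vertices; it keeps its name when restricted to a subgraph, and $w(A)\defeq\sum_{v\in A}w_v$. Given vertex weights $w$ and $\theta$ on a graph $G$, put $\Lambda_v\defeq w(N(v))$ and
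\[
  M_G\defeq\sum_{xy\in E(G)}w_xw_y,\qquad
  T_G\defeq\sum_{\{x,y,z\}\text{ a triangle}}w_xw_yw_z,\qquad
  D_G\defeq\sum_{xy\in E(G)}w_xw_y(\theta_x+\theta_y).
\]
Note that $D_G=\sum_v\theta_vw_v\Lambda_v$. Shannon entropy and mutual information are denoted by $\Ent$ and $\Inf$.

\section{Proof overview}
This section is informal and is not used later. Take $\theta\equiv1$, and let $w$ maximize $\sum_vw_v\log(e/w_v)-M_G$. If we delete $N[x]$, with $x$ chosen with probability proportional to $w_x$, then the edges inside $N(x)$ contribute a multiple of $T_G$ to the expected drop in this potential. The induction goes through if $T_G=O(rM_G)$, that is, if the common neighborhood of a typical edge has weight $O(r)$. Maximality and $K_r$-freeness supply one fact.
\begin{itemize}
\item[$(*)$] If $k\ge1$ and $w(B)\le e^k$, then $w(N(x)\cap B)=O(rk)$ for all $x$ outside a set of weight at most $e^{-k}$.
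\end{itemize}

Choose a random triangle $XV_0V_1$, and walk two steps $V_1,V_2,V_3$ inside $N(X)$. Suppose that one step of such a walk spreads over a set of weight $e^{h_1}\ge1$, and two steps over a set of weight $e^{h_2}$. Now reveal $V_0,V_1$ but hide $X$. The key observation is that $V_0,X,V_2$ is itself a two-step walk, inside $N(V_1)$. So $V_2$ spreads over weight $e^{h_2}$, and hiding $X$ has added only $h_2-h_1$ to its entropy. The same bound applies to the next step. Hence $V_3$ ranges over a set $B$ of weight at most $e^{h_2+2(h_2-h_1)}\le e^{3h_2}$, and $B$ does not depend on $X$.

However, $N(X)$ meets $B$ in weight at least $e^{h_2}$, so $(*)$ gives $e^{h_2}=O(rh_2)$. This bounds $h_2$, and hence $h_1$, in terms of $r$ alone. Measuring weights in units of $r$ sharpens the conclusion to $e^{h_1}=O(r)$.

\subsubsection*{Organization}
Section~\ref{sec:duality} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:weighted}, and Section~\ref{sec:potential} introduces the potential. Section~\ref{sec:triangles} states the triangle bound and proves $(*)$. Section~\ref{sec:induction} derives Theorem~\ref{thm:weighted} from the triangle bound, which is proved in Section~\ref{sec:walk}.

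\section{From weighted independent sets to local demands}\label{sec:duality}
This step is the usual duality argument; compare~\cite{KP24} and~\cite[Section~3]{DDMNS26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has a vertex. Since $d+e\le e(d+1)$ for $d\ge0$, Theorem~\ref{thm:weighted} with $s\equiv1$ gives $\alpha_u(G)\ge\sum_vu_v\phi(v)$ for all $u\ge0$. Let $\mu$ range over laws of a random independent set $I$, and let $u$ range over probability vectors on $V(G)$. By the minimax theorem,
\[
  \max_\mu\min_u\sum_vu_v\bigl(\Prob_\mu(v\in I)-\phi(v)\bigr)
  =\min_u\Bigl(\alpha_u(G)-\sum_vu_v\phi(v)\Bigr)\ge0.
\]
Taking $u$ concentrated on a single vertex shows that an optimal $\mu$ is a $\phi$-coloring.
\end{proof}

\section{The potential and the cost of deletion}\label{sec:potential}
Fix a graph $G$ and a positive vertex weight $\theta$. For $w\ge0$, define the \emph{potential}
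\[
  \cU_G(w)\defeq\sum_{v\in V(G)}\theta_vw_v\log\frac{e\theta_v}{w_v}-\sum_{xy\in E(G)}w_xw_y,
\]
where a vertex term with $w_v=0$ is zero. For $t\ge-1$ let $\psi(t)\defeq(1+t)\log(1+t)-t$, with $\psi(-1)=1$.

\begin{lemma}\label{lem:maximizer}
The potential attains its maximum over $w\ge0$. Every maximizer $w$ is positive and satisfies
\begin{equation}\label{eq:stationary}
  \Lambda_v=\theta_v\log(\theta_v/w_v)\qquad(v\in V(G)),
\end{equation}
so that $w_v\le\theta_v$. Moreover, for every $t\colon V(G)\to[-1,\infty)$,
\begin{equation}\label{eq:variation}
  0\le\cU_G(w)-\cU_G\bigl((1+t)w\bigr)=\sum_v\theta_vw_v\psi(t_v)+\sum_{xy\in E(G)}w_xw_yt_xt_y.
\end{equation}
\end{lemma}

\begin{proof}
Each vertex term is continuous, bounded above, and tends to $-\infty$ as $w_v\to\infty$, while the edge sum is nonnegative. So a maximizer exists. Raising a zero coordinate to a small $z>0$ adds $z(\theta_v\log(e\theta_v/z)-\Lambda_v)>0$ to the potential. Hence a maximizer is positive, and its partial derivatives vanish, which is~\eqref{eq:stationary}.

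Now replace each $w_v$ by $(1+t_v)w_v$. By~\eqref{eq:stationary}, the term of $v$ increases by $t_vw_v\Lambda_v-\theta_vw_v\psi(t_v)$. The edge sum increases by $\sum_vt_vw_v\Lambda_v+\sum_{xy\in E(G)}w_xw_yt_xt_y$. Subtracting gives~\eqref{eq:variation}.
\end{proof}

\begin{lemma}\label{lem:deletion}
Let $w$ maximize $\cU_G$, and put $\Delta(S)\defeq\cU_G(w)-\cU_{G-S}(w)$ for $S\subseteq V(G)$. Then $\Delta(\{v\})=\theta_vw_v$ for each vertex $v$, and
\[
  \sum_xw_x\Delta(N[x])\le\sum_v\theta_v^2w_v+2D_G+3T_G.
\]
\end{lemma}

\begin{proof}
Taking $t=-\ind_S$ in~\eqref{eq:variation} gives $\Delta(S)=\sum_{v\in S}\theta_vw_v+M_{G[S]}$, which proves the first claim. An edge inside $N[x]$ either contains $x$ or forms a triangle with $x$. Therefore
\[
  \sum_xw_x\Delta(N[x])=\sum_v\theta_vw_v(w_v+\Lambda_v)+\sum_xw_x^2\Lambda_x+3T_G,
\]
and the second claim follows from $w\le\theta$.
\end{proof}

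\section{Bounding triangles at a maximizer}\label{sec:triangles}
In this section $G$ is $K_r$-free, $\theta$ is any positive vertex weight, and $w$ maximizes $\cU_G$. The following theorem is the analog for our potential of the triangle bounds in~\cite{OAI26,DDMNS26}.

\begin{theorem}\label{thm:triangles}
We have $T_G\le6e^{15}r\,D_G$.
\end{theorem}

Its proof, in Section~\ref{sec:walk}, uses maximality and $K_r$-freeness only through the next lemma, which is the precise form of $(*)$.

\begin{lemma}\label{lem:heavy}
Let $m\ge\delta>0$, and let $B\subseteq V(G)$ satisfy $w(B)\le m$ and $\theta_y\le m$ for all $y\in B$. Then the set
\[
  A\defeq\bigl\{x\in V(G):w(N(x)\cap B)\ge\delta+2r\theta_x\log(2m/\delta)\bigr\}
\]
has $w(A)\le\delta$.
\end{lemma}

\begin{proof}
Suppose that $w(A)>\delta$, and put $Q\defeq(2m/\delta)^2\ge4$. Choose a largest clique $J\subseteq A$ such that the set $C$ of vertices of $A$ adjacent to all of $J$ has $w(C)>\delta Q^{-|J|}$; the empty clique qualifies. Put $a\defeq Q^{|J|+1}$. Since $C\ne\emptyset$ and $G$ is $K_r$-free, we have $|J|+1\le r-1$. Together with the choice of $J$, this gives
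\begin{equation}\label{eq:restriction}
  1+a\le Q^r,\qquad a\,w(C)>Q\delta,\qquad a\,w(N(x)\cap C)\le\delta\quad(x\in C).
\end{equation}

Apply~\eqref{eq:variation} with $t\defeq a\ind_C-\ind_B$; the sets $B$ and $C$ may overlap. On $C$ we have $0\le t_v\le a$, so $\psi(t_v)\le\psi(a)\le a\log(1+a)$. On $B\setminus C$ we have $\psi(t_v)=1$, and elsewhere $\psi(t_v)=0$. Expanding the edge sum, we obtain
\[
  0\le a\sum_{x\in C}w_x\Bigl(\theta_x\log(1+a)+\frac a2\,w(N(x)\cap C)-w(N(x)\cap B)\Bigr)+\sum_{y\in B}\theta_yw_y+M_{G[B]}.
\]
By~\eqref{eq:restriction} and the definition of $A$, each bracket is at most $-\delta/2$. The last two terms are at most $m^2$ and $m^2/2$. The right side is therefore less than $-Q\delta^2/2+3m^2/2=-m^2/2$, a contradiction.
\end{proof}

\section{The induction}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}, assuming Theorem~\ref{thm:triangles}]
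By continuity we may assume that $u>0$. Put
\[
  \ell_v\defeq\log(d_{G,s}(v)+e)\ge1,\qquad
  \theta_v\defeq\sqrt{u_v/\ell_v},\qquad
  \varepsilon_v\defeq\theta_v^2e^{-\ell_v},\qquad
  K\defeq3+18e^{15}r.
\]
These numbers stay fixed when we pass to subgraphs. We claim that every induced subgraph $H$ of $G$ satisfies
\begin{equation}\label{eq:claim}
  \cU_H(w)-\varepsilon(V(H))\le K\alpha_u(H)\qquad\text{for all }w\ge0.
\end{equation}

Let $H$ be a counterexample with fewest vertices, and let $w$ maximize $\cU_H$. Then $H$ has a vertex, and $w$ violates~\eqref{eq:claim}. In this paragraph, neighborhoods and the quantities $\Lambda_v$ and $\Delta(S)$ refer to $H$. For nonempty $S\subseteq V(H)$, the graph $H-S$ satisfies~\eqref{eq:claim}, so
\[
  \Delta(S)>\varepsilon(S)+K\bigl(\alpha_u(H)-\alpha_u(H-S)\bigr).
\]
Taking $S=\{v\}$ gives $\theta_vw_v>\varepsilon_v$, that is, $\theta_v/w_v<e^{\ell_v}$. By~\eqref{eq:stationary}, it follows that $\theta_v\Lambda_v\le\theta_v^2\ell_v=u_v$, and hence $D_H\le\sum_vu_vw_v$. Taking $S=N[x]$ gives $\Delta(N[x])>Ku_x$, because $x$ can be added to any independent set of $H-N[x]$. Lemma~\ref{lem:deletion}, Theorem~\ref{thm:triangles}, and $\theta_v^2\le u_v$ now yield
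\[
  K\sum_xu_xw_x<\sum_xw_x\Delta(N[x])\le\sum_vu_vw_v+(2+18e^{15}r)D_H\le K\sum_vu_vw_v.
\]
This contradiction proves~\eqref{eq:claim}.

Finally, apply~\eqref{eq:claim} to $G$ with $w_v\defeq\theta_v\ell_ve^{-\ell_v}$. Summing $2w_xw_y\le(s_y/s_x)w_x^2+(s_x/s_y)w_y^2$ over the edges gives $2M_G\le\sum_vd_{G,s}(v)w_v^2\le\sum_ve^{\ell_v}w_v^2$. Consequently,
\[
  K\alpha_u(G)\ge\sum_v\theta_v^2e^{-\ell_v}\Bigl(\ell_v(1+\ell_v-\log\ell_v)-\frac{\ell_v^2}{2}-1\Bigr)
  \ge\frac18\sum_vu_v\ell_ve^{-\ell_v},
\]
where we used $\ell_v\ge1$, $\log\ell_v\le\ell_v/e$, and $1/2-1/e>1/8$. Since $8K\le10^9r$, the theorem follows.
\end{proof}

\section{A two-step walk and its entropy}\label{sec:walk}
We now prove Theorem~\ref{thm:triangles}. Let $G,\theta,w$ be as in Section~\ref{sec:triangles}, put $\sigma_v\defeq6r\theta_v$, and suppose for a contradiction that $T_G>6e^{15}rD_G$.

\subsection{Edge deletion and the walk}
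Let $F$ be a spanning subgraph of $G$ with as few edges as possible subject to $T_F-6e^{15}rD_F>0$. Then $F$ contains a triangle. For $xy\in E(F)$, put $c_{xy}\defeq w(N_F(x)\cap N_F(y))$. Deleting $xy$ lowers $T_F-6e^{15}rD_F$ by $w_xw_y\bigl(c_{xy}-e^{15}(\sigma_x+\sigma_y)\bigr)$, so minimality gives
\begin{equation}\label{eq:codegree}
  c_{xy}>e^{15}(\sigma_x+\sigma_y)\qquad(xy\in E(F)).
\end{equation}

Let $(X,V_0,V_1)$ be a random ordered triangle of $F$, equal to $(x,a,b)$ with probability $w_xw_aw_b/(6T_F)$. This law is invariant under permuting the coordinates. Given two coordinates, the third is one of their common neighbors in $F$, chosen with probability proportional to $w$. For $i=1,2$, given $X,V_0,\dots,V_i$, choose $V_{i+1}$ from $N_F(X)\cap N_F(V_i)$ with probability proportional to $w$.

Then $(X,V_1,V_2)$ and $(X,V_2,V_3)$ have the same law as $(X,V_0,V_1)$. Hence each of the quadruples $(X,V_0,V_1,V_2)$ and $(X,V_1,V_2,V_3)$ takes the value $(x,a,b,y)$ with probability
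\begin{equation}\label{eq:diamond}
  \frac{w_xw_aw_bw_y}{6T_F\,c_{xb}}\qquad\text{if $xab$ and $xby$ are triangles of $F$,}
\end{equation}
and with probability zero otherwise. Observe that this law is symmetric in $x$ and $b$.

We compare two conditional densities of $V_3$ with respect to $w$, one with $X$ revealed and one with $X$ hidden:
\[
  p(y)\defeq\frac{\Prob(V_3=y\mid X,V_0,V_1)}{w_y},\qquad
  q(y)\defeq\frac{\Prob(V_3=y\mid V_0,V_1)}{w_y}.
\]
Both are positive at $y=V_3$ with probability one. The function $p$ does not depend on $V_0$ and vanishes outside $N_F(X)$. Each value $p(y)$ is an average, over $V_2$, of numbers equal to $0$ or $1/c_{XV_2}$, so $p(y)\le1/\sigma_X$ by~\eqref{eq:codegree}. Define
\[
  U\defeq\log\frac{1}{\sigma_X\,p(V_3)}\ge0,\qquad
  h_1\defeq\E\log\frac{c_{XV_2}}{\sigma_X},\qquad
  h_2\defeq\E U.
\]
These expectations are finite, and $h_1>15$ by~\eqref{eq:codegree}.

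\subsection{Entropy bounds}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:information}
We have $\Inf(X;V_3\mid V_0,V_1)\le2(h_2-h_1)$. In particular, $h_2\ge h_1$.
\end{lemma}

\begin{proof}
Put $\gamma\defeq\E\log(w_{V_3}/\sigma_X)$. By the definitions, $h_1=\Ent(V_3\mid X,V_2)+\gamma$ and $h_2=\Ent(V_3\mid X,V_1)+\gamma$. By the symmetry of~\eqref{eq:diamond}, exchanging $X$ and $V_2$ preserves the law of $(X,V_1,V_2,V_3)$, so $\Ent(V_3\mid X,V_1)=\Ent(V_3\mid V_1,V_2)$. Thus
\[
  h_2-h_1=\Ent(V_3\mid V_1,V_2)-\Ent(V_3\mid X,V_2)=\Ent(V_2\mid V_0,V_1)-\Ent(V_2\mid X,V_1),
\]
where the second equality holds because the two quadruples in~\eqref{eq:diamond} have the same law. Given $X$, the sequence $V_0,\dots,V_3$ is a Markov chain. The chain rule, and the fact that conditioning does not increase entropy, therefore give
\begin{align*}
  \Inf(X;V_3\mid V_0,V_1)
  &\le\Ent(V_2,V_3\mid V_0,V_1)-\Ent(V_2,V_3\mid X,V_0,V_1)\\
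  &\le\Ent(V_2\mid V_0,V_1)+\Ent(V_3\mid V_1,V_2)-\Ent(V_2\mid X,V_1)-\Ent(V_3\mid X,V_2)\\
  &=2(h_2-h_1).\qedhere
\end{align*}
\end{proof}

The following sum of nonnegative terms will determine the scale at which we can apply Lemma~\ref{lem:heavy}:
\[
  R\defeq U+\log^+\frac{p(V_3)}{q(V_3)}+\Bigl|\log\frac{\sigma_X}{\sigma_{V_1}}\Bigr|+\Bigl|\log\frac{\sigma_{V_3}}{\sigma_X}\Bigr|.
\]

\begin{lemma}\label{lem:mean}
We have $\E R\le1+5h_2$.
\end{lemma}

\begin{proof}
The first term has mean $h_2$. For the second, note that
\[
  \E\log\frac{p(V_3)}{q(V_3)}=\Inf(X;V_3\mid V_0,V_1),\qquad
  \E\,\frac{q(V_3)}{p(V_3)}=\E\sum_{y:\,p(y)>0}w_yq(y)\le1.
\]
Since $\log^+z\le\log z+1/z$ for $z>0$, Lemma~\ref{lem:information} shows that the second term has mean at most $2(h_2-h_1)+1$. For every edge $xy$ of $F$, \eqref{eq:codegree} gives
\[
  |\log(\sigma_x/\sigma_y)|\le\log(c_{xy}/\sigma_x)+\log(c_{xy}/\sigma_y).
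\]
All the pairs $(X,V_i)$ and $(V_i,X)$ have the same law, so each of the last two terms of $R$ has mean at most $2h_1$. In total, $\E R\le1+3h_2+2h_1\le1+5h_2$.
\end{proof}

\subsection{Completing the proof}
We now use Lemma~\ref{lem:heavy} to show that $U$ is typically only logarithmic in $R$.

\begin{lemma}\label{lem:tail}
For every real $k\ge1$, we have $\Prob(U>2\log k)\le\Prob(R>k)+3/k$.
\end{lemma}

\begin{proof}
It suffices to prove this conditionally on $V_0$ and $V_1$. The conditioning fixes $q$, the number $\rho\defeq\sigma_{V_1}$, and the set
\[
  B\defeq\{y\in V(G):\rho\,q(y)\ge e^{-k}\text{ and }\sigma_y\le\rho e^k\}.
\]
Since $\sum_yw_yq(y)=1$, we have $w(B)\le\rho e^k$. Apply Lemma~\ref{lem:heavy} in $G$ with $m\defeq\rho e^k$ and $\delta\defeq\rho e^{-k}$. As $2r\theta_x\log(2e^{2k})\le k\sigma_x$, it gives a set $A$ with $w(A)\le\rho e^{-k}$ such that
\begin{equation}\label{eq:light}
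  w(N_G(x)\cap B)\le\rho e^{-k}+k\sigma_x\qquad(x\notin A).
\end{equation}
Each value $x$ of $X$ has conditional probability at most $w_x/c_{V_0V_1}\le w_x/\rho$. So $X\in A$ with probability at most $e^{-k}\le1/k$.

If $R\le k$, then $\sigma_X\ge\rho e^{-k}$, $\sigma_{V_3}\le\rho e^k$, and
\[
  \frac{1}{\rho\,q(V_3)}=e^U\cdot\frac{p(V_3)}{q(V_3)}\cdot\frac{\sigma_X}{\rho}\le e^k,
\]
so that $V_3\in B$. It therefore remains to bound the probability that
\[
  X\notin A,\qquad\sigma_X\ge\rho e^{-k},\qquad V_3\in B,\qquad U>2\log k.
\]
Condition further on $X=x$, where $x$ satisfies the first two requirements. Then $w(N_G(x)\cap B)\le2k\sigma_x$ by~\eqref{eq:light}. The last two requirements say that $V_3$ is a vertex $y\in N_F(x)\cap B$ with $p(y)<1/(k^2\sigma_x)$. Summing $w_yp(y)$ over these vertices bounds the probability by $2k\sigma_x/(k^2\sigma_x)=2/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
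Since $U\ge0$, integrating Lemma~\ref{lem:tail} gives
\[
  h_2=\int_1^\infty\Prob(U>2\log k)\,\frac{2\,dk}{k}\le2\,\E\log^+R+6.
\]
By Jensen's inequality and Lemma~\ref{lem:mean}, $\E\log^+R\le\log(1+\E R)\le\log(2+5h_2)$. Hence
\[
  h_2\le6+2\log(2+5h_2).
\]
The function $h-6-2\log(2+5h)$ is positive at $h=15$ and increasing from there on, so $h_2<15$. This contradicts $h_2\ge h_1>15$.
\end{proof}

\section{Concluding remarks}
We have reproved the existence results of~\cite{DDMNS26}. That paper also constructs the $\phi$-coloring deterministically in time $2^{O(r^2)}n^{O(1)}$, and we make no algorithmic claim here.

We have not optimized the constants. The factor $r$ has a single source, the bound $|J|+1\le r-1$ in the proof of Lemma~\ref{lem:heavy}. The argument of Section~\ref{sec:walk} loses only an absolute constant, so any improvement to the factor $r$ in that lemma would carry over to Theorem~\ref{thm:main}.

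\end{document}
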